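# The Scrambling Cost of Learning in Quantum Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that the loss of a quantum neural network is correlated with its tripartite information $I_3$, and that training passes through two stages, a pattern conjectured to be universal. In this Letter, we replace the correlation by an inequality. For every unitary network with one readout qubit, $|I_3|$ is at least the weight of the Pauli strings in the readout observable that cross the input partition. The bound is sharp and independent of system size. It gives lower bounds on the loss in which the network enters only through $I_3$. For magnetization learning on spin configurations, the resulting trade-off is linear and optimal within a factor of two at its onset. We also compute $I_3$ along the gradient flow of a large, fully controllable, randomly initialized classifier. The first stage occurs whenever the data carry a signal on one side of the partition. The second stage is not universal: depending on the data, it occurs once, never, or arbitrarily many times.

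---

A quantum neural network (NN) applies a trainable unitary to its input and then measures one qubit. Evolved backward, the measured observable spreads over the input. It is therefore natural to ask how much a network must scramble in order to learn.

Shen, Zhang, You and Zhai [1] studied this question using the tripartite information $I_3$ of the unitary [2]. In their simulations, $I_3$ first rises while the loss falls quickly, and then drops while the loss falls slowly. They called these the local construction and global relaxation stages, and suggested that the pattern is universal.

Later work related operator size to learning efficiency numerically [3]. The closest analytic result is that of Garcia, Bu and Jaffe [4], who bounded the error of learning a unitary by out-of-time-order correlators. The version of their bound that involves $I_3$ retains a correlator between the network and the target, so it does not limit the loss through $I_3$ alone. One obstacle is that small $|I_3|$ is hard to interpret. Ding, Hayden and Walter [5] classified the unitaries with $I_3=0$, but found the classification unstable in diamond norm.

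Here we show that a single readout qubit obeys a sharp inequality that removes this obstacle. We use it to bound the loss for any architecture and optimizer. We then solve a model of training in which the two stages can be decided exactly. The longer proofs are in the Supplemental Material (SM).

*Tripartite Information and the Readout Observable.* Let $U$ act on $n$ qubits. Let $A$ be the readout qubit, and split the inputs into nonempty sets $C$ and $D$, with the readout position in $C$. Mutual informations are evaluated in bits in the state $|U\rangle=2^{-n/2}\sum_{ij}U_{ij}|i\rangle|j\rangle$. Then
$$I_3=I(A,C)+I(A,D)-2\in[-2,0].$$

Write $\tau$ for the normalized trace and $\|X\|_2^2=\tau(X^\dagger X)$. For an operator $X$ on the inputs, let $X_C=2^{-|D|}\mathrm{tr}_DX$, and define $X_D$ likewise. All predictions of the network are determined by $O=U^\dagger\sigma^x_AU$. Since $O^2=1$ and $\tau(O)=0$, the total weight of its Pauli strings that touch both $C$ and $D$ is
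$$W=\|O-O_C-O_D\|_2^2=1-\|O_C\|_2^2-\|O_D\|_2^2 .$$

**Theorem 1.** *For every $U$ and every partition,*
$$|I_3|\ge W. \tag{1}$$
*Equality is attained at every $W\in[0,1]$ that is a multiple of $2^{1-|C|}$.*

The usual Rényi-2 estimate [2] is $I(A,C)\le\log_2(1+\sum_\mu\|(U^\dagger\sigma_A^\mu U)_C\|_2^2)$. It involves two observables that the network never measures, and it can be vacuous. For a controlled swap of the readout qubit across the cut, it gives $|I_3|\ge2-\log_2(35/8)$, which is negative. Equation (1) gives $|I_3|\ge1/4$.

It matters that $A$ is one qubit. If $U=1$ and $A$ has one qubit on each side, then $\sigma^z\sigma^z$ has $W=1$ although $I_3=0$.

A weakly scrambling network must in fact read almost exclusively from one side. Define
$$\epsilon_C=1-\tau|O_C|,\qquad \epsilon_D=1-\tau|O_D|,\qquad\epsilon=\min(\epsilon_C,\epsilon_D).$$
With $\operatorname{sgn}0=1$, we have $2\epsilon_C=\|O-\operatorname{sgn}O_C\|_2^2$. Thus $\epsilon$ measures the distance from a one-sided measurement.

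**Theorem 2.** *Let $F(x)=x\max\{x,(1-x)/(1+x)\}$, which is increasing on $[0,1]$. Then*
$$|I_3|\ge F(\epsilon)\ge(\sqrt2-1)\epsilon,\qquad \max\{I(A,C),I(A,D)\}\ge2-11|I_3|. \tag{2}$$

For a one-qubit output, this is an average-case stability statement for the classification in [5], with no dependence on dimension.

*Loss Bounds and Magnetization Learning.* Consider input states $\rho$ with targets $y$, and the loss $\mathcal L=\mathbb E|\mathrm{tr}(\rho O)-y|$ used in [1]. Let $\kappa=2^n\|\mathbb E\rho\|_\infty$, which equals one for a uniformly sampled basis. Let $\mathcal L_{\rm add}$ be the infimum of the loss over sums of an observable on $C$ and an observable on $D$. Both numbers depend only on the data and the partition.

**Theorem 3.** *(a) For every dataset and every network,*
$$\mathcal L\ge\mathcal L_{\rm add}-\sqrt{\kappa|I_3|}. \tag{3}$$
*(b) Let the inputs be uniformly random $\sigma^z$ configurations, with target $M=\sum_iz_i/n=M_C+M_D$. Let $\mathcal L_0=\min(\mathbb E|M_C|,\mathbb E|M_D|)$, the best loss of a predictor that sees one side only. If $\mathcal L=\mathcal L_0-\delta$ with $\delta>0$, then*
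$$|I_3|\ge F(\delta)=\delta-O(\delta^2). \tag{4}$$

To prove (a), put $E=O-O_C-O_D$. Then
$$\mathbb E(\mathrm{tr}\rho E)^2\le\mathbb E\,\mathrm{tr}(\rho E^2)\le\kappa W\le\kappa|I_3|,$$
and the triangle inequality gives Eq. (3). The same proof applies to the root-mean-square loss. In that form, Eq. (3) is saturated by the equality cases of Theorem 1 (SM I D), with the product eigenstates of $O$ as inputs and their eigenvalues as targets.

For the sizes $n=9$ and $|C|=5$ of [1], we have $\mathcal L_0=1/6$. Learning the magnetization of every configuration therefore requires $|I_3|\ge5/42$.

The linear law (4) has the correct order. Suppose $|C|\ge|D|\ge cn$ for a constant $c>0$, and $(\log n)/n\ll\delta\ll n^{-1/2}$. In SM III we construct networks with loss $\mathcal L_0-(1-o(1))\delta$ and $|I_3|\le2\delta$.

*Exact Training Curves.* We now consider binary labels $y=\pm1$. The input states may be entangled and need not commute. The loss becomes
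$$\mathcal L=1-\tau(hO),\qquad h=2^n\,\mathbb E[y\rho],\qquad\|h\|_\infty\le\kappa .$$
We start from a Haar-random unitary and follow the gradient flow on the full unitary group,
$$\dot U=\tfrac12U[O,h]. \tag{5}$$
The time $t$ is proportional to the learning rate times the number of epochs.

Equation (5) is a double-bracket flow [6]. Riemannian flows of this kind arise as limits of overparameterized circuits and are also used as optimizers [7]. For binary classification, convergence from a Haar-random start is shown in [8]. We determine the scrambling along the whole trajectory.

Define
$$T(t)=\tanh[th-\nu(t)],\qquad \chi(x)=1-H_2\!\left(\tfrac{1+x}2\right),$$
where $\nu(t)$ is the unique real number for which $\tau(T)=0$, and $H_2$ is the binary entropy.

**Theorem 4.** *Fix $t$, keep $\kappa$ bounded, and let $|C|,|D|\to\infty$. Up to errors that vanish in probability,*
$$\mathcal L(t)=1-\tau(hT),\qquad I_3(t)=-2+\tau\chi(T_C)+\tau\chi(T_D). \tag{6}$$

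Observables of this Fermi–Dirac form have been proposed as a classifier ansatz [9]. Here the form results from training. The statements in the next two sections refer to the curves (6).

*Local Construction Stage.* Put $g=h-\tau(h)$. Then $T=tg+O(t^3)$, so
$$\mathcal L=1-t\|g\|_2^2+O(t^3),\qquad I_3=-2+\frac{\|g_C\|_2^2+\|g_D\|_2^2}{2\ln2}\,t^2+O(t^4).$$
Hence $I_3$ rises whenever the label is correlated with a traceless observable on one side.

The rise begins quadratically, and the curve does not depend on the initialization. Any slope read from it per epoch is therefore independent of the initialization and proportional to the learning rate. These two properties of the slope were observed in [1].

*Global Relaxation Stage.* Theorem 3 identifies when a second stage is unavoidable. In the setting of part (b), suppose that $|I_3|<F(\delta)$ at some epoch and that the loss later reaches $\mathcal L_0-\delta$. Then $I_3$ must have dropped in between, whatever the optimizer.

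Without such a condition, the second stage can fail to occur. Take configurations $z$ with probabilities $w(z)/2^n$, so that $h=w(z)y(z)$. Let $z_c$ be a spin in $C$ and $z_d$ a spin in $D$. In each of the following examples $\nu=0$ by symmetry, and the loss decreases strictly to zero.

(i) *Exactly two stages.* Let $y=z_cz_d$ and $w=1+bz_d$, with $0<b<1$. The bias makes $z_c$ a useful but imperfect guess. We find $T_D=0$ and
$$T_C=\tfrac12z_c\{\tanh[(1+b)t]-\tanh[(1-b)t]\}.$$
The derivative vanishes when
$$\frac{\cosh[(1+b)t]}{\cosh[(1-b)t]}=\sqrt{\frac{1+b}{1-b}} .$$
The left side increases strictly from $1$ to $\infty$. Thus $I_3$ rises from $-2$ to a unique maximum and returns to $-2$.

(ii) *No second stage.* Let $n$ be odd, let $y=\operatorname{sgn}M$, and let $w$ be any positive bounded function of $|M|$. Then
$$T_C=\sum_{m>0}\tanh[tw(m)]\,\big[\Pr(M_D=m-M_C)-\Pr(M_D=m+M_C)\big].$$
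The distribution of $M_D$ is symmetric and unimodal, so every nonzero bracket has the sign of $M_C$. Therefore $|T_C|$ never decreases, and the same holds for $|T_D|$ and for $I_3$.

The rise can be of order one. For $w=1$ and $|C|/n\to1/2$, the central limit theorem makes $T_C/\tanh t$ and $T_D/\tanh t$ uniform on $[-1,1]$. Then $I_3$ climbs monotonically from $-2$ to $-\log_2e$.

(iii) *Arbitrarily many stages.* Let $\log_2K$ spins of $D$ encode $j\in\{1,\dots,K\}$. Set $y=(-1)^jz_c$ and $w=w_j\propto\Lambda^{-j}$. Then $T_D=0$ and
$$T_C=\frac{z_c}{K}\sum_j(-1)^j\tanh(tw_j).$$
At $t=(w_jw_{j+1})^{-1/2}$, as $\Lambda\to\infty$, $|T_C|$ tends to $1/K$ for odd $j$ and to $0$ for even $j$. It also vanishes at $t=0$ and as $t\to\infty$. For large $\Lambda$, the curve $I_3(t)$ thus has at least $K/2$ maxima.

*Discussion and Outlook.* We have shown that accuracy beyond additive predictors requires scrambling, with the sharp bound (1) setting the cost. We have also shown that a scrambled initialization and gradient-based training do not imply two stages.

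Two limitations remain. First, Eq. (3) is informative only for moderate $\kappa$, because $I_3$ weights all input states equally. We have not estimated $\kappa$ for the ground-state ensemble of [1]. Second, Theorem 4 concerns the fully controllable flow (5), whereas Theorems 1–3 hold for all circuits. Our examples therefore do not contradict the finite-depth simulations of [1], and deriving those particular curves remains open.

---

# Supplemental Material

## I. PROOF OF THEOREM 1

Brackets $\langle\cdot\rangle$ denote expectations in $|U\rangle$. In this state, both $\rho_A$ and $\rho_{CD}$ are maximally mixed. Define
$$Q_C=\sup_L\big(2\langle L\rangle-\langle L^2\rangle\big),\qquad L=\sum_{\mu=x,y,z}\sigma_A^\mu\otimes u_\mu,$$
where the $u_\mu$ are Hermitian operators on $C$. Define $Q_D$ likewise. We prove
$$Q_C+Q_D\le1, \tag{S1}$$
$$I(A,C)\le Q_C+\|O_C\|_2^2 . \tag{S2}$$
Together with the analogue of (S2) for $D$, these give $I(A,C)+I(A,D)\le2-W$, which is Eq. (1).

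### A. Monogamy of $Q$

Write $L=L^\circ+\sum_\mu c_\mu\sigma^\mu_A$, where the coefficients $u_\mu^\circ$ of $L^\circ$ are traceless. We have $\langle\sigma_A^\mu\rangle=0$ and $\langle\{L^\circ,\sigma_A^\mu\}\rangle=2\langle u^\circ_\mu\rangle=0$. The constants therefore only lower the objective, by $\sum_\mu c_\mu^2$, and we may assume that the coefficients are traceless.

Take such operators $L_C$ and $L_D$, with coefficients $u_\mu$ on $C$ and $v_\mu$ on $D$. These coefficients commute with each other, while distinct Pauli matrices anticommute. Hence
$$\{L_C,L_D\}=2\sum_\mu u_\mu\otimes v_\mu .$$
This operator acts only on $CD$ and has zero expectation. It follows that
$$0\le\langle(1-L_C-L_D)^2\rangle=1-\big(2\langle L_C\rangle-\langle L_C^2\rangle\big)-\big(2\langle L_D\rangle-\langle L_D^2\rangle\big),$$
which proves (S1). The argument resembles the superadditivity of Fisher information [10]. The Pauli algebra makes it work even though $A$ is shared.

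### B. Reduction to a Scalar Inequality

Let $d=2^{|C|}$ and $\eta(t)=-t\log_2t$. In the eigenbasis of $\sigma_A^x$,
$$\omega:=d\rho_{AC}=\begin{pmatrix}p&s\\s^\dagger&q\end{pmatrix},\qquad p+q=1,\quad p-q=O_C^{\top},$$
and
$$1-I(A,C)=d^{-1}\,\mathrm{tr}\,\eta(\omega). \tag{S3}$$

Choose a basis of $C$ in which $p$ and $q$ are diagonal, with entries $p_i$ and $q_i=1-p_i$. Split $\omega^{1/2}=(\Psi_+\ \Psi_-)$ into two blocks of $d$ columns. Then $\omega=\omega_++\omega_-$, where $\omega_\pm=\Psi_\pm\Psi_\pm^\dagger$.

Since $\Psi_+^\dagger\Psi_+=p$ and $\Psi_-^\dagger\Psi_-=q$, there are orthonormal bases $\{e_i\}$ and $\{f_j\}$ of $\mathbb C^{2d}$ such that
$$\Psi_+|i\rangle=\sqrt{p_i}\,e_i,\qquad\Psi_-|j\rangle=\sqrt{q_j}\,f_j\qquad(i,j\le d).$$
Set $p_i=q_i=0$ for $d<i\le2d$. As in the Nussbaum–Szkoła construction [11], let $w_{ij}=|\langle e_i,f_j\rangle|^2$. This matrix is doubly stochastic, and $|s_{ij}|^2=p_iq_jw_{ij}$.

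*The entropy.* For $u>0$, the Golden–Thompson inequality gives
$$\mathrm{tr}\,e^{-u\omega}\le\mathrm{tr}(e^{-u\omega_+}e^{-u\omega_-})=\sum_{ij}w_{ij}e^{-u(p_i+q_j)}.$$
Insert this into the representation
$$t\ln t=\int_0^\infty\big[e^{-ut}-1+t(1-e^{-u})\big]\frac{du}{u^2}.$$
The terms affine in $t$ agree on both sides because $w$ is doubly stochastic. Therefore
$$1-I(A,C)\ge\frac1d\sum_{ij}w_{ij}\,\eta(p_i+q_j). \tag{S4}$$

*The test operator.* Let $m(t)=1-(2t-1)^3/7$, and take
$$1-L=\begin{pmatrix}m(p)&-K\\-K^\dagger&m(q)\end{pmatrix},\qquad K_{ij}=\frac{m(p_i)+m(q_j)}{p_i+q_j}\,s_{ij}.$$
Fractions with $p_i+q_j=0$ are set to zero throughout. Because $m(t)+m(1-t)=2$, the diagonal blocks of $L$ sum to zero, so $L$ is admissible. Expanding the square,
$$d\langle(1-L)^2\rangle=\sum_ip_im(p_i)^2+\sum_jq_jm(q_j)^2-\sum_{ij}\frac{[m(p_i)+m(q_j)]^2}{p_i+q_j}|s_{ij}|^2 .$$
Using $|s_{ij}|^2=p_iq_jw_{ij}$ and double stochasticity, we obtain
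$$1-Q_C\le\frac1d\sum_{ij}w_{ij}\frac{[p_im(p_i)-q_jm(q_j)]^2}{p_i+q_j}. \tag{S5}$$

*The comparison.* Let $k=\log_2e-1=0.4426\ldots$ and
$$V(t)=\tfrac12\big[(1+k)a+a^2-ka^3\big],\qquad a=2t-1 .$$
Then $V(0)=0$ and $V(t)+V(1-t)=(2t-1)^2$. Consequently,
$$\frac1d\sum_{ij}w_{ij}[V(p_i)+V(q_j)]=\|O_C\|_2^2 .$$
By (S4) and (S5), inequality (S2) follows once we show that all numbers $p,q\in[0,1]$ satisfy
$$\frac{[p\,m(p)-q\,m(q)]^2}{p+q}\le\eta(p+q)+V(p)+V(q). \tag{S6}$$

### C. Proof of the Scalar Inequality

Both sides vanish at $p=q=0$, so assume $p+q>0$. Put $x=p+q-1$ and $\zeta=(p-q)^2$, so that $0\le\zeta\le(1-|x|)^2$. Direct expansion gives
$$p\,m(p)-q\,m(q)=(p-q)(1-\Delta/7),\qquad\Delta=3x^2+4x^3+(1+4x)\zeta .$$
Here $\Delta$ is the difference quotient of $a^3+a^4$ between $2p-1$ and $2q-1$, so $\Delta\le7$. The right side of (S6) equals $G(x)+(1-3kx)\zeta$, where
$$G(x)=(1+k)x+x^2-kx^3-(1+x)\log_2(1+x).$$
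Thus (S6) is equivalent to
$$\zeta\,\Gamma\le(1+x)G(x),\qquad\Gamma=(1-\Delta/7)^2-1+(3k-1)x+3kx^2 . \tag{S7}$$

The cubic in $G$ is the Hermite interpolant of $(1+x)\log_2(1+x)$ at the nodes $-1,0,0,1$. We compute the remainder by taking the fourth divided difference in
$$t\ln t=\int_0^\infty\Big[\frac t{1+u}-1+\frac u{t+u}\Big]du .$$
The result is
$$G(x)=x^2(1-x^2)\gamma(x),\qquad\gamma(x)=\int_0^\infty\frac{\log_2e\ du}{(u+1)^2(u+2)(u+1+x)} .$$
So $\gamma$ is positive and decreasing, $(1+x)\gamma(x)$ is increasing, and $\gamma(0)=1-\frac12\log_2e>5/18$.

For $x\ge0$, the right side of (S7) is therefore at least $\frac5{18}x^2(1-x^2)$. Since $k<4/9$, we also have $(3k-1)x+3kx^2\le x/3+4x^2/3$ in that range. There are four cases.

*Case 1: $2/3\le x\le1$.* Here $\Delta\ge7/3$, so $\Gamma\le-5/9+x/3+4x^2/3\le4x^2/3$. Hence $\zeta\Gamma\le\frac43x^2(1-x)^2$. This is at most $\frac5{18}x^2(1-x^2)$ because $x\ge19/29$.

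*Case 2: $0\le x\le2/3$.* Let $\Delta_0=3x^2+(1+4x)\zeta\le\Delta$. Then
$$0\le\Delta_0\le1+2x-4x^2+4x^3\le47/27<7/4,$$
since the cubic is increasing. It follows that $(1-\Delta/7)^2\le(1-\Delta_0/7)^2\le1-\Delta_0/4$. Therefore
$$\zeta\Gamma\le\frac{x(4+7x)}{12}\zeta-\frac{1+4x}4\zeta^2\le\frac{x^2(4+7x)^2}{144(1+4x)} .$$
It remains to check that
$$40(1+4x)(1-x^2)-(4+7x)^2=24+104x-89x^2-160x^3\ge0 .$$
This polynomial is concave on $[0,2/3]$, and its endpoint values are $24$ and $172/27$.

*Case 3: $-1/4\le x\le0$.* Now $\Delta\ge2x^2$, so $(1-\Delta/7)^2\le1-2x^2/7$. Also $x\le-4x^2$. Thus $\Gamma\le(4-9k-2/7)x^2\le0$, while $G\ge0$.

*Case 4: $-1<x\le-1/4$.* Here $1-\Delta/7=c_0+c_1\zeta$ with $c_0,c_1\ge0$. So $\zeta\Gamma$ is convex in $\zeta$, and it suffices to check the endpoints. At $\zeta=0$, the claim is $G\ge0$.

At $\zeta=(1+x)^2$, we may take $q=0$. Put $a=2p-1$. Since $\eta(p)+V(p)=p+G(a)/2$, inequality (S6) becomes
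$$(1-a^3/7)^2\le1+a^2(1-a)\gamma(a).$$
This is immediate for $a\ge0$. For $a<0$, the left side is at most $1+\frac{15}{49}|a|^3$, and the right side is at least $1+\frac59|a|^3$.

This proves (S6), and hence Eq. (1).

### D. Networks that Attain Equality

Let $\Pi$ be a diagonal projector on the qubits of $C$ other than the readout qubit. Conditioned on $\Pi$, apply a controlled-$Z$ gate between the readout qubit and a qubit $d\in D$. Then $O=\sigma^x_A(1-\Pi+\Pi\sigma^z_d)$, so $W=\tau(\Pi)$.

The state $\rho_{AC}$ contains a Bell pair in the sector $1-\Pi$ and a fully dephased Bell pair in the sector $\Pi$. Hence $I(A,C)=2-W$. The state $\rho_{AD}$ is maximally mixed, so $|I_3|=W$. ∎

## II. PROOF OF THEOREM 2

The step from $W$ to $\epsilon$ is a two-block statement of Friedgut–Kalai–Naor type [12]. We give a direct proof with explicit constants. For numbers $u,v\in[-1,1]$,
$$1+uv-|u+v|=\min_\pm\,(1\pm u)(1\pm v)\ge(1-|u|)(1-|v|).$$
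Now let $u$ and $v$ be Hermitian contractions on $C$ and $D$. They commute, and $\tau[O(u+v)]\le\tau|u+v|$. Therefore
$$\tau(O_Cu)+\tau(O_Dv)\le1+\tau(u)\tau(v)-(1-\tau|u|)(1-\tau|v|). \tag{S8}$$

Taking $u=O_C$ and $v=O_D$ gives $W\ge\epsilon_C\epsilon_D$.

Next take $u=\operatorname{sgn}O_C$ and $v=\operatorname{sgn}O_D$. Then $|\tau(u)|=|\tau(u-O_C)|\le\epsilon_C$, and similarly $|\tau(v)|\le\epsilon_D$. Equation (S8) gives $(1+\epsilon_C)(1+\epsilon_D)\ge2$. The larger of $\epsilon_C$ and $\epsilon_D$ is thus at least
$$\max\{\epsilon,(1-\epsilon)/(1+\epsilon)\}\ge\sqrt2-1 .$$
With Theorem 1, this proves the first part of Eq. (2).

For the second part, suppose $\epsilon=\epsilon_C$. The choice $L=\sigma^x_A\otimes O_C^\top$ shows that $Q_C\ge\|O_C\|_2^2$. By (S1) and (S2),
$$I(A,D)\le1-Q_C+\|O_D\|_2^2\le2(1-\|O_C\|_2^2)\le4\epsilon\le10|I_3| .$$
Hence $I(A,C)=2-|I_3|-I(A,D)\ge2-11|I_3|$. ∎

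## III. MAGNETIZATION LEARNING

### A. Proof of Theorem 3(b)

In (S8), take $u=\operatorname{sgn}O_C$. Let $v$ be the sign of $M_D$, set to zero where $M_D=0$. Since $\tau(v)=0$, we get $\epsilon_C\ge\tau(Ov)$. Moreover,
$$\tau(Ov)=\mathbb E[\langle z|O|z\rangle\,v(z)]\ge\mathbb E[Mv]-\mathcal L=\mathbb E|M_D|-\mathcal L .$$
Exchanging $C$ and $D$ bounds $\epsilon_D$ in the same way. Thus $\epsilon\ge\delta$, and Theorem 2 gives Eq. (4). ∎

### B. A Network within a Factor of Two

Let $r=\lceil\log_2n\rceil$, and let $\theta$ be $\delta$ rounded down to a multiple of $2^{-r}$. Reserve two $r$-qubit registers in $C$, away from the readout qubit, and one in $D$. On a $\sigma^z$ configuration, the $\sigma^x$ values of these registers are independent uniform bits. Let $M_C'$ and $M_D'$ be the contributions of the unreserved spins to $M$.

Choose a $\pm1$-valued function $f_C$ of the first register and the unreserved spins of $C$. We require its mean over the register to be $M'_C/(1-\theta)$, rounded toward zero to a multiple of $2^{1-r}$. This value lies in $[-1,1]$ for large $n$. Choose $f_D$ in the same way, with mean $M_D'/\theta$ clipped to $[-1,1]$.

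Both means are odd in the spins, so $f_C$ and $f_D$ are traceless involutions. Local unitaries therefore map them to $\sigma^x$ on the readout qubit and on one qubit of $D$. Now swap these two qubits, conditioned on an event $\Pi$ of probability $\theta$ for the second register. The readout observable is $O=(1-\Pi)f_C+\Pi f_D$.

We have $I(A,C)=2(1-\theta)$, so $|I_3|\le2\delta$. Up to $O(r/n)$, the prediction is $M_C$ plus the value of $M_D$ clipped to $[-\theta,\theta]$. Since $|C|\ge|D|$, we have $\mathcal L_0=\mathbb E|M_D|$, and
$$\mathcal L_0-\mathcal L=\mathbb E\min(|M_D|,\theta)+O(r/n)=(1-o(1))\delta .$$
The last step uses $\Pr(|M_D|<\theta)\to0$ for $\theta\ll n^{-1/2}$. ∎

## IV. PROOF OF THEOREM 4

### A. Solution of the Flow

Equation (5) implies the Riccati equation $\dot O=h-OhO$. With $\phi=th$ and $O_0=O(0)$, differentiation verifies the solution
$$O=(\sinh\phi+\cosh\phi\,O_0)(\cosh\phi+\sinh\phi\,O_0)^{-1}.$$
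Its $\pm1$ eigenspaces are the images of those of $O_0$ under $e^{\pm\phi}$. Shifting $\phi$ by a scalar thus leaves $O$ unchanged, and we may take $\phi=th-\nu$. Rearranging gives
$$O=T+R,\qquad R=\operatorname{sech}\phi\ O_0(1+TO_0)^{-1}\operatorname{sech}\phi . \tag{S9}$$
Since $|\nu|\le\kappa t$, we have $\|T\|_\infty\le\tanh(2\kappa t)<1$.

### B. Average over the Initialization

Write $\mathbb E_0$ for the Haar average. We use two standard facts.

1. *Asymptotic freeness* [13]. Consider a product of fixed length whose factors alternate between $O_0$ and deterministic traceless matrices of bounded operator norm. Its expected normalized trace tends to zero as $n\to\infty$.
2. *Concentration* [14]. A real function on $\mathrm U(2^n)$ with Lipschitz constant $\ell$ in the Frobenius norm has Haar variance $O(\ell^22^{-n})$.

Let $\Sigma$ be deterministic and bounded. Expanding (S9) writes $\tau(\Sigma R)$ as a uniformly convergent series with terms $(-1)^j\tau[\Sigma'O_0(TO_0)^j]$, where $\Sigma'=\operatorname{sech}\phi\,\Sigma\operatorname{sech}\phi$. Split $\Sigma'$ into its scalar and traceless parts. Because $\tau(T)=0$, the first fact applies to both, and $\mathbb E_0\tau(\Sigma R)\to0$. Taking $\Sigma=\mathbb E_0R$ gives $\|\mathbb E_0R\|_2\to0$.

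By (S9), $R$ is a Lipschitz function of the initial unitary, with a constant that depends only on $\kappa t$. For bounded Hermitian $\Sigma$, the function $\tau(\Sigma R)$ then has $\ell=O(2^{-n/2})$ and variance $O(4^{-n})$. The choice $\Sigma=h$ proves the formula for the loss. Summing over the $4^{|C|}$ Pauli strings on $C$ gives
$$\mathbb E_0\|R_C\|_2^2\le\|\mathbb E_0R\|_2^2+O(4^{-|D|})\to0 . \tag{S10}$$

It remains to control the block $s$ of $\omega$. Let $Y=|+\rangle\langle+|\otimes Y_++|-\rangle\langle-|\otimes Y_-$, where $Y_\pm$ are independent Haar unitaries on the unmeasured outputs. Replacing $U$ by $YU$ preserves $O$, the flow (5) and the initial distribution. So $U(t)$ and $YU(t)$ have the same law.

After this replacement, each Pauli coefficient of $s$ has the form $2^{-n}\mathrm{tr}(ZY_-^\dagger Y_+)$, where $Z$ is a contraction independent of $Y$. Its mean square is $4^{-n}\,\mathbb E_0\tau(Z^\dagger Z)\le4^{-n}$. Hence
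$$\mathbb E_0\|s\|_2^2\le4^{-|D|}\to0 . \tag{S11}$$

### C. The Mutual Information

By (S10) and (S11), the $\|\cdot\|_2$ distance between $\omega$ and $\frac12\operatorname{diag}(1+T_C^\top,\,1-T_C^\top)$ tends to zero in probability. Both matrices have spectrum in $[0,2]$, since $\omega=\omega_++\omega_-$ with $0\le\omega_\pm\le1$.

By the Hoffman–Wielandt inequality, the mean-square difference of their ordered eigenvalues also tends to zero. The function $\eta$ is uniformly continuous on $[0,2]$, so (S3) gives $I(A,C)-\tau\chi(T_C)\to0$ in probability. The same argument applies to $D$, which proves Eq. (6). ∎
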